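\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\cN}{{\cal N}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}

\begin{document}

\begin{center}
{\Large\bf All-Orders Renormalization of Supersymmetric Gauge Theories\\[3pt]
on the BT Worldsheet at Discrete $p^+$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We prove that the ultraviolet divergences of planar $\cN=1,2,4$ Yang-Mills theory on the Bardakci-Thorn (BT) worldsheet can be removed by local worldsheet counterterms, to all orders of perturbation theory at each fixed discretized $p^+$. For gauge theories such counterterms had been constructed only at one loop. We write the regulated Hamiltonian as the exact square of a cubic supercharge and renormalize the supercharge. No independent mass or quartic counterterm is needed. For $\cN=4$ the supercharge is renormalized by a single function of two longitudinal momenta. For $\cN=2,4$ transverse boost invariance is recovered and the gluon is massless to all orders. The construction also gives a local worldsheet in every dimension up to ten. The continuum limit in $p^+$ is not taken.
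\end{abstract}

\section{Introduction}

Bardakci and Thorn \cite{bt} showed that the planar diagrams \cite{thooft} of a cubic scalar theory are summed by a local system on a light-cone worldsheet. Thorn treated pure Yang-Mills theory \cite{thornym}, and Gudmundsson, Thorn and Tran \cite{gtt} treated $\cN=1,2,4$ supersymmetric gauge theories. In \cite{gtt} the quartic vertices come from fluctuations of the worldsheet fields, a mechanism that works in at most four space-time dimensions. The regulator used there gives the gluon a mass, even for $\cN=4$, which must be tuned away order by order. The authors conjectured that every counterterm is local on the worldsheet, and checked this at one loop.

Thorn later gave an all-orders argument for scalar $\phi^3$ theory, using a cutoff on dual momenta that requires two noncovariant counterterms \cite{thornscalar}. Chakrabarti, Qiu and Thorn found the one-loop counterterms for gluon scattering \cite{cqt}. Qiu added fermions and scalars, and found that the counterterms polynomial in momenta cancel for $\cN=4$ \cite{qiu}. We know of no such result beyond one loop for a gauge theory. The light-cone finiteness proofs for $\cN=4$ \cite{finite} use continuous $p^+$ and do not cover the worldsheet regulator. Power counting for the light-front Hamiltonian allows separate mass, cubic and quartic counterterms, all containing unknown functions of the longitudinal momenta \cite{wilson}.

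In this article we go to all orders by working with a supercharge $Q$ in place of the Hamiltonian $H=Q^2$. Since $Q$ has the dimension of one transverse momentum, its vertices with four or more legs are superficially convergent, and its linear divergence vanishes by symmetry. We obtain the following results.
\begin{enumerate}
\item With discrete $p^+$ and a cutoff on dual momenta, the planar light-cone Feynman rules are generated by an exact square $H=Q^2$. The evolution $e^{-\tau H}$ has a local worldsheet description in every dimension up to ten.
\item In four dimensions, at each fixed $p^+$, all Green functions are made finite to all orders by wave function factors and by local counterterms in the quadratic and cubic parts of $Q$. For $\cN=2,4$ only the cubic part is renormalized. For $\cN=4$ it is multiplied by one function $c(M_1,M_2)$.
\item For $\cN=2,4$ the renormalized Green functions are invariant under transverse boosts, and the gluon is massless to all orders.
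\end{enumerate}
The second statement is our main result. It proves the conjecture of \cite{gtt} for ultraviolet divergences on the $p^+$ lattice. It does not prove full Lorentz invariance in the limit of continuous $p^+$.

Several ingredients are borrowed. Defining a discretized Hamiltonian as $Q^2$ is the method of supersymmetric discrete light-cone quantization \cite{sdlcq}, which was carried to four dimensions on a transverse lattice in \cite{harada}. Brink and Kim proposed looking for counterterms in the dynamical supersymmetry \cite{brinkkim}. Short-lived auxiliary particles were used to remove quartic vertices in \cite{brt}. Our estimates adapt Polchinski's induction \cite{polchinski} to the iterated Feshbach map \cite{bfs}; a light-front renormalization group of this type appears in \cite{perry}.

We recall the worldsheet picture. Longitudinal momentum comes in units of $m$, which we set to 1. A time slice of a planar diagram with $p^+=M$ is a row of $M$ links, with sites $l=0,\ldots,M$. Solid lines at a set of sites $B\subset\{1,\ldots,M-1\}$ divide the row into strips, one for each particle. The line at $l$ carries a constant dual momentum $q_l$, and the outer boundaries carry fixed values $q_0,q_M$. A strip between lines $l<l'$ has width $l'-l$ and transverse momentum $q_{l'}-q_l$. The total transverse momentum is $P=q_M-q_0$. A cubic vertex is the beginning (fission) or end (fusion) of a solid line.

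In Section 2 we find the planar supercharge, and in Section 3 we square it. Section 4 gives the worldsheet fields. Section 5 proves renormalizability, and Section 6 treats the gluon mass. Section 7 discusses what remains open. Spinor identities and estimates are in the appendices.

\section{The Supercharge in $D$ Dimensions Reduced to $d+2$}

\subsection{Light-cone supersymmetry}

We start from $\cN=1$ gauge theory in $D=4,6,10$ dimensions and put $n=D-2$. The fields depend on only $d\le n$ transverse coordinates. For $d=2$, the cases $n=2,4,8$ are the four-dimensional $\cN=1,2,4$ theories.

In light-cone gauge the independent fields are hermitian matrices $A_i$ and $\psi_\alpha$, with $i,\alpha=1,\ldots,n$. Their components obey $[A_i(x),\pa_-A_j(y)]=\frac i2\delta_{ij}\delta(x-y)$ and $\{\psi_\alpha(x),\psi_\beta(y)\}=\delta_{\alpha\beta}\delta(x-y)$. Let $\gamma^i$ be real $n\times n$ matrices with $\gamma^i\gamma^{jT}+\gamma^j\gamma^{iT}=2\delta^{ij}$, and put $\gamma^{ij}=\frac12(\gamma^{iT}\gamma^j-\gamma^{jT}\gamma^i)$. Fix a real unit spinor $\ep$. For a transverse vector $p$ write $\tilde p^a=(p_i\gamma^i\ep)^a$, so that $|\tilde p|=|p|$.

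The $n$ kinematical supercharges, and the dynamical supercharge along $\ep$, are
\begin{align}
S^a&=-\sqrt2\int\Tr\pa_-A_i(\gamma^i\psi)^a,\qquad
Q=\int\Tr\psi^T\Big(E-\tfrac12F_{ij}\gamma^{ij}\Big)\ep,\label{charges}\\
E&=\frac1{\pa_-}\Big(\pa_i\pa_-A_i-ig[A_i,\pa_-A_i]-g\psi_\alpha\psi_\alpha\Big),\nonumber
\end{align}
with $F_{ij}=\pa_iA_j-\pa_jA_i-ig[A_i,A_j]$. We use the classical supersymmetry algebra \cite{classical}: when only single contractions are kept,
\begin{equation}
\{S^a,S^b\}=2P^+\delta^{ab},\qquad\{S^a,Q\}=\sqrt2\,\tilde P^a,\qquad\tfrac12\{Q,Q\}=P^-.\label{classical}
\end{equation}
Here $P^-$ is the light-cone Hamiltonian, written out in Sections 2 and 3 of \cite{gtt}. The last relation is needed only to identify our Feynman rules with the usual ones. The interacting part of the second is checked in Appendix A.

\subsection{The planar cubic vertex}

Each strip carries a spin space $V$ of $n$ bosonic and $n$ fermionic states. We restrict every interior line to $|q_l|\le\Lambda$, a sharp version of the cutoff of \cite{thornscalar}. The state space is
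\begin{equation}
\bigoplus_B L^2\big(\{|q_l|\le\Lambda,\ l\in B\}\big)\otimes V^{\otimes(|B|+1)},
\end{equation}
where all tensor products are graded. On strips of widths $M_j$ and momenta $p_j$, the quadratic charges in (\ref{charges}) act as
\begin{equation}
S^a=\sum_j\sqrt{M_j}\,s_j^a,\qquad Q_0=\sum_j\frac{\tilde p_j\cdot s_j}{\sqrt{2M_j}},\qquad
Q_0^2=H_0=\sum_j\frac{p_j^2}{2M_j}.\label{free}
\end{equation}
The $s^a$ are odd hermitian operators on $V$ with $\{s^a,s^b\}=2\delta^{ab}$.

The cubic part of $Q$ contains no transverse derivatives. Let $k_r$ be the width of leg $r$, counted positive if the leg is annihilated and negative if it is created. Apart from the coupling, the color-ordered coefficients are
\begin{align}
\psi_\alpha A_iA_j:&\quad\frac{-i}{2\sqrt{|k_2k_3|}}\Big[\frac{k_2-k_3}{k_1}\,\delta_{ij}\ep_\alpha-(\gamma^{ij}\ep)_\alpha\Big],\nonumber\\
\psi_\alpha\psi_\beta\psi_\gamma:&\quad i\Big[\frac{\ep_\alpha\delta_{\beta\gamma}}{k_1}+\frac{\ep_\beta\delta_{\gamma\alpha}}{k_2}+\frac{\ep_\gamma\delta_{\alpha\beta}}{k_3}\Big].\label{vertex}
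\end{align}
They define an odd matrix $w(M_1,M_2):V\to V\otimes V$, which splits a strip of width $M_1+M_2$. As in \cite{gtt}, we absorb $\sqrt{N_c}$ into $g$, and we put $\hat g=g/(2\pi)^{(d+1)/2}$. The regulated planar supercharge is
\begin{equation}
Q=Q_0+\hat g\,(W+W^\dagger).\label{Q}
\end{equation}
Here $W$ is the sum, over all unoccupied sites $l$, of the operator that creates a line at $l$ with amplitude $w$, independent of $q_l$. The operator $Q$ is bounded and self-adjoint.

The charges $S^a$ change neither momenta nor color orderings. So the second relation in (\ref{classical}) holds vertex by vertex, and is unaffected by the cutoffs:
\begin{equation}
S^aw+wS^a=0,\qquad\{S^a,Q\}=\sqrt2\,\tilde P^a.\label{SQ}
\end{equation}
Appendix A also gives
\begin{equation}
w^\dagger w=\frac1{M_1^2}+\frac1{M_2^2}+\frac n{4M_1M_2}.\label{ww}
\end{equation}

\section{Quartics from a Square}

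We define $H=Q^2$. By (\ref{SQ}), $H$ commutes with $Q$ and all the $S^a$, so $n+1$ supersymmetries are exact. We now show that $H$ generates the light-cone Feynman rules.

Call each elementary term of (\ref{Q}) a {\it move}. A move is $Q_0$ on one strip, a fission, or a fusion. Moves are odd, so two moves on disjoint sets of strips cancel between their two orders. Thus $Q^2$ is the sum over ordered pairs of moves that share one or two strips.

Pairs that share one strip are the color-ordered single contractions in $\frac12\{Q,Q\}$. Two $Q_0$ moves give $H_0$. A $Q_0$ move together with a fission or fusion gives the cubic vertex of $P^-$. For the remaining pairs, the two orders of the moves are the two planar channels of a four-point vertex. In a $1\to3$ process either new line can be created first. In a $2\to2$ process the new line can be created before or after the old one ends.

In each case the two orders involve the same lines, all of which are present in the initial or the final state. The cutoff therefore cannot remove one channel and keep the other. By (\ref{classical}) their sum is the quartic vertex of $P^-$, for any $d$.

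There is one exception. If the new line is at the same site as the old one, the exchanged $p^+$ is zero and only one order is possible. The Coulomb vertex of $P^-$ is infinite at this point and always needs a prescription. Ours is the finite vertex $\hat g^2ww^\dagger$.

Finally, a pair that shares two strips creates a line and removes it again. By (\ref{ww}), a strip of width $M$ acquires the energy
\begin{equation}
\hat g^2\int_{|q|\le\Lambda}d^dq\ \sum_{l=1}^{M-1}\Big[\frac1{l^2}+\frac1{(M-l)^2}+\frac n{4l(M-l)}\Big].\label{inertia}
\end{equation}
This takes the place of the mass counterterm of \cite{gtt}. Its coefficient is fixed by the vertex and is never tuned.

\section{Worldsheet Variables}

By a local worldsheet we mean a sum over a finite list of lattice fields, the same for every $M$, with a weight that is a product of factors involving only nearby sites. We construct one for $e^{-\tau H}$.

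Let $V'$ be an auxiliary copy of $V$ with the opposite Grassmann parity. In each pair of moves in $Q^2$, convert the shared strip from $V$ to $V'$ after the first move, and back before the second. The product is unchanged. Each factor is now even, so it carries no sign from strips on which it does not act.

Divide each time step $a$ into two rows. The layer between them may contain auxiliary strips, and the layers between time steps may not. In each row we sum over all sets of disjoint moves. In the first row each move has exactly one auxiliary outgoing leg and carries a factor $\sqrt a$. In the second row each move has exactly one auxiliary incoming leg and carries $-\sqrt a$. Strips not involved in a move must be physical, and keep their state.

We add two rules. An auxiliary strip may not join two $Q_0$ moves, since $H_0$ will come from the Gaussian action. A line that exists only on a middle layer has weight $\frac12$, since either of its two strips can be the auxiliary one. These weights are produced by the following fields.

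\medskip\noindent{\bf Spins and momenta.}
Each site has an Ising spin, solid or dotted, and a momentum $q$. As in \cite{bt}, $q$ is constant along a solid line, and each layer has the Gaussian weight $\exp\{-\frac a4\sum(\Delta q)^2\}$. Integration over the dotted sites of a strip gives $M^{-d/2}e^{-ap^2/4M}$, with a constant absorbed in the measure at each dotted site. The factor $p/M$ in a $Q_0$ move is supplied by inserting $\Delta q$ on the first link of its incoming strip. A strip has at most one insertion per layer, so no fluctuation term arises.

\medskip\noindent{\bf Labels.}
The sites that are solid on both layers of a row cut it into cells. A cell may contain at most one spin flip. Each matrix element of a move is a sum of a bounded number of monomials in the widths of its legs, with half-integer exponents. Give each link of a row a label from a finite set, recording
\begin{itemize}
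\item the type of its cell and the spin states of all legs of the cell;
\item the monomial being used;
\item for a fission or fusion cell, whether the link is left or right of the flip.
\end{itemize}
Neighboring links of a cell have equal labels, except that ``left'' changes to ``right'' at the flip. A cubic cell must begin with ``left'' and end with ``right''. Other cells contain no flip. Links in successive rows must agree on the state of their common strip. These nearest-neighbor constraints have exactly one solution for each choice of moves, states and monomials. The numerical coefficient of a move is placed at the flip, or at the left edge of the cell if there is no flip.

\medskip\noindent{\bf Powers of the widths.}
With $\phi_0=0$ and $\rho=0$ or $1$,
\begin{equation}
\int\prod_{j=1}^{M-1}\frac{d\phi_j}{\sqrt{2\pi}}\exp\Big\{-\frac12\sum_{j=1}^{M-1}(\phi_j-\phi_{j-1})^2-\frac\rho2\phi_{M-1}^2\Big\}=M^{-\rho/2}.
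\end{equation}
The Grassmann version gives $M^\rho$ \cite{thornym}. The label on the last link of a strip can set $\rho$. Finitely many such fields therefore produce all the monomials, and also cancel $M^{-d/2}$.

\medskip
A time step with $k$ auxiliary strips is $O(a^k)$. At fixed $M$ and $\Lambda$ all moves are bounded. By Section 3 the transfer matrix is
\begin{equation}
T=1-aH_0-a(Q^2-H_0)+O(a^2),\qquad T^{\tau/a}\to e^{-\tau H}\quad(a\to0),
\end{equation}
in operator norm. The only condition on the dimension is $d\le n$, so this includes ten-dimensional Yang-Mills theory and all its reductions.

\section{Renormalization to All Orders}

\subsection{Form of the counterterms}

We now take $d=2$. We allow three bare quantities, each a formal power series in $g$:
\begin{itemize}
\item A vertex $w_B(M_1,M_2)=\hat gw+O(g^2)$, which replaces $\hat gw$ in (\ref{Q}). It is odd, independent of transverse momenta, and obeys $S^aw_B+w_BS^a=0$.
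\item A term $Y(M_j)=O(g^2)$, added to $Q_0$ on each strip. It is hermitian and odd, anticommutes with $s^a$, and is homogeneous linear in the two $q$'s bounding the strip.
\item A wave function factor $Z(M_j)=1+O(g^2)$ for each strip. It is hermitian and even, and commutes with $s^a$. We write $Z$ for the product over all strips.
\end{itemize}
Eq.~(\ref{SQ}) still holds, and the Hamiltonian is still $Q^2$.

Fix a scale $\mu$, and let $\lambda$ and $\Lambda$ be powers of 2 times $\mu$. Let $\Pi_\lambda$ project on states whose interior lines all have $|q_l|\le\lambda$. Define
\begin{equation}
G_\lambda(z)=\Pi_\lambda Z^{-1/2}(Q-z)^{-1}Z^{-1/2}\Pi_\lambda.\label{G}
\end{equation}
The corresponding Green function of $H$ at energy $z^2$ is $[G_\lambda(z)-G_\lambda(-z)]/2z$. We shall prove the following.

\begin{quote}\it
One can choose $w_B$, $Y$ and $Z$, depending only on $\Lambda$, $\mu$ and the arguments indicated, so that every order in $g$ of $G_\lambda(z)$ converges in operator norm as $\Lambda\to\infty$. This holds for every total width $M$, all $q_0,q_M,\lambda$, and all $z^2\notin[P^2/2M,\infty)$. For $\cN=2,4$ one has $Y=0$. For $\cN=4$, $Z(M)$ is a number and $w_B=\hat g\,c(M_1,M_2)\,w$, with $c$ a number.
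\end{quote}

These counterterms are local in the sense of Section 4 once we add two integer-valued fields. In each cell, one counts links from the left edge and the other from the right edge. At a spin flip they read $M_1$ and $M_2$, so $w_B$ is a weight at that site. The two terms of $Y$ are weights at the two edges of a strip, and $Z$ affects only the external states. The same two fields serve at every order, because no counterterm involves more than the strips meeting at one vertex.

\subsection{Integrating out a shell}

Write $G_\lambda^{-1}=Q_0-z+U_\lambda$. At the cutoff,
\begin{equation}
U_\Lambda=Z^{1/2}(Q-z)Z^{1/2}-(Q_0-z).\label{bare}
\end{equation}
Block inversion (the Feshbach map) gives
\begin{equation}
U_\lambda=\Pi_\lambda U_{2\lambda}\Pi_\lambda+\Delta_\lambda,\qquad
\Delta_\lambda=\sum_{k\ge2}(-1)^{k-1}\Pi_\lambda U_{2\lambda}(\bar GU_{2\lambda})^{k-1}\Pi_\lambda,\qquad
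\bar G=\frac{\Pi_{2\lambda}-\Pi_\lambda}{Q_0-z}.\label{flow}
\end{equation}

Each term of $U_\lambda$ destroys some initial lines, creates some final lines, and leaves the others in place. We call the last kind {\it spectators}. A line that is destroyed and then recreated at the same site is not a spectator. Let $r$ be the number of initial lines destroyed plus the number of final lines created. The term has a matrix kernel $U_{\lambda,r}(x)$, where $x$ collects $z$, $q_0$, $q_M$ and the momenta of all initial and final lines. We consider it on the domain
\begin{equation}
\cD_\lambda:\qquad|z|\le\theta\lambda,\quad|q_0|,|q_M|\le\lambda/2,\quad|q_l|\le\lambda,\qquad\theta\equiv\frac1{4\sqrt M}.
\end{equation}

The bare operator (\ref{bare}) has $r=0$ kernels that are homogeneous linear in $x$, constant $r=1$ kernels, and no others. Define the {\it marginal part} $X$ of $U_\mu$ to consist of the terms linear in $x$ for $r=0$, and the values at $x=0$ for $r=1$.

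Appendix B proves the following power counting statement. Suppose $X$ converges as $\Lambda\to\infty$ through order $g^\nu$. Then, through that order, all kernels and their derivatives converge uniformly on $\cD_\lambda$, and
\begin{equation}
|\pa^\alpha U_{\lambda,r}|\le\lambda^{1-r-|\alpha|}\,\cP\big(|\ln(\lambda/\mu)|\big).\label{bound}
\end{equation}
Moreover, $U_\mu-X$ converges at order $g^{\nu+1}$ as well. Here and below $\cP$ denotes a polynomial that may depend on $\nu$, $\alpha$ and $M$, but not on $\lambda$ or $\Lambda$. Under the same hypothesis, each order of $G_\lambda$ through $g^\nu$ converges as claimed above. For $|q_0|,|q_M|\le\lambda/2$ it obeys
\begin{equation}
\|G_\lambda(z)\|\le\frac{\cP\big(|\ln(|z|/\mu)|\big)}{|z|},\qquad
|{\rm Im}\,z|\ge\frac{|z|}{\sqrt2},\quad|z|\ge b\lambda,\label{Gbound}
\end{equation}
for any fixed $b>0$, on which $\cP$ may depend.

It remains to make $X$ converge. We use induction on $M$ and, at given $M$, on the order $\nu$. For $M=1$ there are no interior lines, and we take $Z=1$, $Y=0$. At first order $U_\mu$ is just the tree vertex. So we assume that all smaller widths have been renormalized to all orders, and width $M$ through order $g^{\nu-1}$.

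\subsection{Terms with spectators}

A divergence in $X$ could in principle depend on the positions and spins of all the strips in the row. That would destroy locality. We show that every component of $X$ with a spectator converges without a new counterterm.

Fix a site $l$ and take $|q_0|,|q_l|,|q_M|\le\mu/2$. Let $U^{(l)}_\mu$ and $G^{(l)}_\mu$ be the parts of $U_\mu$ and $G_\mu$ in which the line at $l$ is a spectator. A line is a spectator of a product exactly when it is a spectator of each factor. Therefore
\begin{equation}
\big(G_\mu^{(l)}\big)^{-1}=Q_0-z+U^{(l)}_\mu.\label{spec}
\end{equation}
For the same reason, $G^{(l)}_\mu$ is given by (\ref{G}) with $Q$ replaced by $Q_L+Q_R$. These are the bare supercharges of the two narrower systems on either side of $l$. They anticommute, and both $Z$ and $\Pi_\mu$ factorize.

For the left system write $G_{\mu,L}(\pm z)=\cB_L(s)\pm z\cA_L(s)$, with $s=-z^2$. Thus $\cA_L$ is built from $(Q_L^2+s)^{-1}$ and $\cB_L$ from $Q_L(Q_L^2+s)^{-1}$. Do the same on the right. For $\kappa>0$,
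\[
\frac1{Q_L+Q_R-i\kappa}=\frac{Q_L+Q_R+i\kappa}{Q_L^2+Q_R^2+\kappa^2},\qquad
\frac1{Q_L^2+Q_R^2+\kappa^2}=\int\frac{d\omega}{2\pi}\,\frac1{Q_L^2+s_+}\,\frac1{Q_R^2+s_-},
\]
where $s_\pm=\kappa^2/2\pm i\omega$. Hence, order by order in $g$,
\begin{equation}
G^{(l)}_\mu(i\kappa)=\int\frac{d\omega}{2\pi}\Big[\cB_L(s_+)\cA_R(s_-)+\cA_L(s_+)\cB_R(s_-)+i\kappa\,\cA_L(s_+)\cA_R(s_-)\Big].\label{conv}
\end{equation}
The points $z=\pm i\sqrt{s_\pm}$ lie in the sector of (\ref{Gbound}), which applies to both narrower systems. Up to logarithms, $\|\cA\|\lesssim|s|^{-1}$ and $\|\cB\|\lesssim|s|^{-1/2}$, uniformly in $\Lambda$. The integrand thus falls like $|\omega|^{-3/2}$ times logarithms. By dominated convergence, $G^{(l)}_\mu(i\kappa)$ converges at every order.

By (\ref{spec}), $U^{(l)}_\mu(i\kappa)$ then converges in operator norm for $0<\kappa\le\theta\mu$. Since $U_\mu-X$ converges at order $g^\nu$, so does the operator $X^{(l)}$. Now $X^{(l)}$ lies in a finite-dimensional space of polynomial kernels. A member of this space that vanishes as an operator for all these values of $\kappa,q_0,q_l,q_M$ is zero. So the coefficients of $X^{(l)}$ converge.

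\subsection{Terms without spectators}

The remaining components of $X$ are the $r=0$ term for a single strip of width $M$, and the fissions and fusions of that strip. We determine their form from the symmetries.

Eq.~(\ref{SQ}) gives $S^a(Q-z)+(Q+z)S^a=\sqrt2\tilde P^a$. Since $S^a$ commutes with $Z$ and $\Pi_\mu$, it follows that
\[
S^aG_\mu(z)+G_\mu(-z)S^a=\sqrt2\tilde P^a\,\frac{G_\mu(z)-G_\mu(-z)}{2z}.
\]
Multiply by $G_\mu(-z)^{-1}$ on the left and $G_\mu(z)^{-1}$ on the right, and subtract the free part. This gives the Ward identity
\begin{equation}
S^aU_\mu(z)+U_\mu(-z)S^a=\sqrt2\tilde P^a\,\frac{U_\mu(-z)-U_\mu(z)}{2z}.\label{ward}
\end{equation}
We also have $U_\mu(z)^\dagger=U_\mu(\bar z)$ and $(-1)^FU_\mu(z)(-1)^F=-U_\mu(-z)$.

Write the single-strip part of $X$ as $-z\zeta+L(q_0,q_M)$. Then $\zeta$ is even, $L$ is odd, and both are hermitian. The linear terms of (\ref{ward}) give $[S^a,\zeta]=0$ and $\{S^a,L\}=\sqrt2\tilde P^a\zeta$. So this part of $X$ equals
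\begin{equation}
\zeta\,(Q_0-z)+Y',\qquad\{S^a,Y'\}=0.\label{twopoint}
\end{equation}
For the fission coefficient $w'$ at $x=0$, the same identities say that $w'$ is odd and that $S^aw'+w'S^a=0$. The fusion coefficient is $w'^\dagger$.

Thus $\zeta$, $Y'$ and $w'$ have exactly the form allowed for $Z$, $Y$ and $w_B$. The order $g^\nu$ terms of $Z(M)$, $Y(M)$ and $w_B(l,M-l)$ enter $X$ at this order only through (\ref{bare}). There they add to $\zeta$, $Y'$ and $w'$ respectively, and they do not enter any component with a spectator. We choose them so that
\begin{equation}
\zeta=0,\qquad Y'=0,\qquad w'=\hat gw.\label{conditions}
\end{equation}
Any other finite values of the allowed form would serve equally well. Now all of $X$ converges at order $g^\nu$, and the induction is complete.

For $n=4,8$ we have $s^1\cdots s^n=\pm(-1)^F$ on $V$ (Appendix A). An operator on $V$ that anticommutes with every $s^a$ commutes with this product, and so is even. Hence
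\begin{equation}
\text{for }n=4,8,\text{ an odd operator on }V\text{ that anticommutes with every }s^a\text{ is zero.}\label{noodd}
\end{equation}
In particular $Y=0$ for $\cN=2,4$.

For $n=8$ the $s^a$ act irreducibly on the 16-dimensional space $V$, so $Z(M)$ is a number. The space $V\otimes V$ contains 16 copies of this module, so the solutions of $S^aw'+w'S^a=0$ form a 16-dimensional space. Put $t=\sqrt{M_2}\,s^1_1-\sqrt{M_1}\,s_2^1$, which anticommutes with every $S^a$. Left multiplication by $t(-1)^F$ exchanges the even and odd solutions, so there are eight odd ones. Replacing $\ep$ in (\ref{vertex}) by any complex spinor $\xi$ gives an odd solution $w[\xi]$. The map $\xi\mapsto w[\xi]$ is nonzero and $Spin(8)$ covariant, hence injective. Therefore $w'=w[\xi]$ for a unique $\xi$.

The regulated theory is invariant under the elements of $Spin(8)$ that fix $\ep$ and preserve the momentum plane. These elements must fix $\xi$. The stabilizer of $\ep$ is $Spin(7)$, which acts transitively on orthonormal pairs of vectors with isotropy group $SU(3)$ \cite{harvey}. Under the $SU(3)$ that fixes $e_1,e_2$, the spinors decompose as $1+1+3+\bar3$, with singlets $\ep$ and $\gamma^{12}\ep$. An element that sends $(e_1,e_2)$ to $(e_1,-e_2)$ reverses $\gamma^{12}\ep$. So $\xi$ is a multiple of $\ep$, and $w_B=\hat gcw$. This completes the proof.

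\subsection{Comparison at one loop}

For a single strip at $q_0=q_M=0$, the $k=2$ term of (\ref{flow}) and Eq.~(\ref{ww}) give
\begin{align}
Z(M)&=1-\hat g^2\sum_{l=1}^{M-1}w^\dagger w\int_{\mu<|q|\le\Lambda}d^2q\,\frac{2l(M-l)}{Mq^2}+O(g^4)\nonumber\\
&=1-\frac{g^2}{8\pi^2}\ln\frac{\Lambda^2}{\mu^2}\sum_{l=1}^{M-1}\Big[\frac2l+\frac2{M-l}-\frac{4-n/2}M\Big]+O(g^4).\label{Z}
\end{align}
This agrees with Section 6.1 of \cite{gtt} for $N_f=n$ and $N_s=n-2$.

For $\cN=4$, Ref.~\cite{gtt} finds that the triangle and wave function logarithms cancel at each loop position $l\ne M_1$. The term $l=M_1$ of $Z(M_1+M_2)$ has no triangle to cancel it. Taking over that result, we get
\begin{equation}
c(M_1,M_2)=1+\frac{g^2}{8\pi^2}\Big(\frac1{M_1}+\frac1{M_2}\Big)\ln\frac{\Lambda^2}{\mu^2}+\cdots,\label{c}
\end{equation}
omitting finite terms and higher orders. At this order the running of $c$ vanishes for wide strips, as expected for $\cN=4$.

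The counterterm is nevertheless necessary on the lattice. For $M=2$ there are no vertex corrections, and (\ref{conditions}) gives exactly
\begin{equation}
c(1,1)^{-2}=Z(2)=1-\frac{g^2}{2\pi^2}\ln\frac{\Lambda^2}{\mu^2}.\label{landau}
\end{equation}

\section{The Gluon Mass}

In this section $n=4$ or $8$, so that $Y=0$. Subtract the center of mass motion from $Q$:
\begin{equation}
\hat Q=Q-\frac{\tilde P\cdot S}{\sqrt2M},\qquad\{S^a,\hat Q\}=0,\qquad H=\frac{P^2}{2M}+\hat Q^2.
\end{equation}
The squared mass is $2M\hat Q^2$. It is nonnegative for every value of the bare coupling.

\subsection{Finite coupling}

Let $\chi=\pm(-1)^FS^1\cdots S^n/M^{n/2}$, with the sign chosen so that $\chi=1$ on a single strip. Then $\chi^2=1$, and $\chi$ anticommutes with $\hat Q$. For two or more strips $\chi$ also anticommutes with the invertible operator $t$ of Section 5.4, formed from the first two strips. Its trace over the spins of such a configuration is therefore zero.

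Put the transverse directions on a torus. The $q_l$ are then discrete and the state space is finite-dimensional. Witten's index argument \cite{witten} gives
\begin{equation}
\dim\ker\hat Q\ \ge\ \Tr\chi=\dim V=2n.
\end{equation}
So there are at least $2n$ exactly massless states, for all $g$, $M$, $P$, $\Lambda$ and $d$. In particular this holds for the unrenormalized vertex, whose only mass term is (\ref{inertia}).

\subsection{Perturbation theory in infinite volume}

Return to $d=2$ and infinite volume. A shift $q_l\to q_l+u+lv$, for $l=0,\ldots,M$, combines a translation of the dual momenta with a transverse boost. By (\ref{free}) it adds $\tilde v\cdot S/\sqrt2$ to $Q$, and so leaves $\hat Q$ unchanged. Only the cutoff breaks this symmetry, because the shift moves the centers of the discs $|q_l|\le\Lambda$.

Appendix C shows that moving these centers changes each order of $G_\lambda$ by at most $\Lambda^{-1}$ times powers of $\ln\Lambda$. The renormalized Green functions of $\hat Q^2$ are therefore invariant under all the shifts. No analog of the noncovariant counterterms of \cite{thornscalar} is needed.

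The renormalized gluon propagator is the single-strip element of $Z^{-1/2}(\hat Q^2+s)^{-1}Z^{-1/2}$, where $2Ms$ is the squared space-like momentum. By the invariance just shown, we may set $q_0=q_M=0$. Then (\ref{Gbound}) applies with $z=i\sqrt s$ and $\lambda$ of order $\sqrt s$, however small $s$ is. Every order of the propagator is bounded by
\begin{equation}
\frac1s\,\cP\big(|\ln(s/\mu^2)|\big).
\end{equation}
A mass shift would appear as a term $1/s^2$ at the first order where it occurs. Thus the gluon is massless to all orders, although no mass condition was imposed in (\ref{conditions}).

\section{Discussion and Concluding Remarks}

We have shown that the BT worldsheet for $\cN=1,2,4$ gauge theories can be renormalized to all orders at fixed discrete $p^+$. The counterterms are attached to single strips and single vertices. All mass and quartic terms of the Hamiltonian follow by squaring $Q$. For $\cN=4$ the renormalization of the dynamics is contained in the function $c(M_1,M_2)$.

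The result has definite limits. Our bounds are not uniform in $M$, and we have worked on the strip, not on the cylinder appropriate to color singlets. The limit $\Lambda\to\infty$ is taken order by order. The Landau pole in (\ref{landau}) shows that this restriction matters at fixed $M$.

At finite $M$ we have also kept only one dynamical supercharge. The choice of $\ep$ enters the vertex at zero $p^+$ exchange and the renormalized quartic vertices. It preserves only those combinations of rotations and R-symmetries that fix $\ep$. The remaining supersymmetries and Lorentz transformations are expected to return only as $M\to\infty$, and we have not proved that they do.

For $\cN=4$ this remaining part of the conjecture of \cite{gtt} now takes a concrete form. One must decide whether the finite part of the single function $c(M_1,M_2)$ can be chosen to make that limit Lorentz invariant. A positive answer would give a renormalized worldsheet to compare with the string on AdS$_5\times$S$^5$ \cite{maldacena}.

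\appendix
\section{Spinor Identities}

We first check that $S^a$ anticommutes with the cubic part of $Q$. In this paragraph brackets denote $-i$ times the graded matrix commutator, and $X\cdot Y=\int\Tr XY$. Fix a unit spinor $\eta$. The spinors $\gamma^{iT}\eta$ form an orthonormal basis, so we may put $\chi_i=\eta^T\gamma^i\psi$ and $\ep=u_k\gamma^{kT}\eta$. Up to a constant, $\eta^aS^a$ acts as the odd derivation
\[
\delta A_i=-\tfrac i2\chi_i,\qquad\delta\chi_i=\pa_-A_i.
\]
Let $J=[A_i,\pa_-A_i]-\frac i2[\chi_i,\chi_i]$, and let a subscript $u$ denote contraction with $u_k$. The cubic part of $Q$ is $g$ times
\[
\chi_u\cdot\pa_-^{-1}J-\chi_i\cdot[A_i,A_u]-\tfrac12\Omega_{kij}\,\chi_k\cdot[A_i,A_j],
\]
where $\Omega$ is a constant, totally antisymmetric tensor. One finds $\delta J=-\frac i2\pa_-[A_i,\chi_i]$. The first term therefore varies into $-A_u\cdot J+\frac i2\chi_u\cdot[A_i,\chi_i]$. The second varies into the negative of this. The third varies into the integral of a total derivative. No Jacobi identity and no zero mode is used, so the cancellation holds for each color ordering on the $p^+$ lattice.

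Next we derive (\ref{ww}). Let a boson of width $M$ split into a boson of width $x$ and a fermion of width $y=M-x$. Summing the product of two amplitudes (\ref{vertex}) over final states gives the identity matrix times
\[
\frac1{4Mx}\Big[\frac{(M+x)^2}{y^2}+n-1\Big]=\frac1{y^2}+\frac n{4Mx}.
\]
Adding the two orderings gives (\ref{ww}) on bosons. Since $w^\dagger w$ commutes with $s^a$, which exchanges bosons and fermions, it holds on all of $V$.

Finally, on the bosonic states the products $s^as^b$ are real $n\times n$ matrices. For $n=4,8$ they form an irreducible real representation of the even Clifford algebra. The product $s^1\cdots s^n$ is central in that algebra and has square 1, so it equals $\pm1$ on bosons. It anticommutes with $s^a$, so it has the opposite sign on fermions.

\section{Details of the Flow Estimates}

\noindent{\bf One shell.}
A state in the range of $\bar G$ has a line with $|q_l|>\lambda$. By the Cauchy-Schwarz inequality, on $\cD_\lambda$,
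\[
H_0\ge\frac{|q_l-q_0|^2}{2l}\ge\frac{\lambda^2}{8M}\ge2|z|^2.
\]
The matrix $(Q_0+z)/(H_0-z^2)$ is homogeneous of degree $-1$. Its derivatives of order $|\alpha|$ are therefore $O(\lambda^{-1-|\alpha|})$ on such states.

Consider a term of $\Delta_\lambda$ containing $k$ kernels, with $r_1,\ldots,r_k$ line ends. Suppose $L$ lines are both created and destroyed inside it. Then $\sum r_i=r+2L$, and the term is an integral over $L$ discs of radius $2\lambda$. All other lines have $|q|\le\lambda$. The projectors in $\bar G$ thus restrict only the integration variables, and derivatives in $x$ never act on them. If the $k$ kernels obey (\ref{bound}), the derivative $\pa^\alpha$ of this term is bounded by
\begin{equation}
\lambda^{2L}\,\lambda^{k-\sum r_i}\,\lambda^{-(k-1)}\,\lambda^{-|\alpha|}\,\cP=\lambda^{1-r-|\alpha|}\,\cP.\label{shell}
\end{equation}
If those kernels and their derivatives converge uniformly as $\Lambda\to\infty$, so does the term.

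\medskip\noindent{\bf Parity.}
The bare kernels satisfy
\begin{equation}
U_{\lambda,r}(-x)=(-1)^{r+1}U_{\lambda,r}(x).\label{parity}
\end{equation}
Reversing $x$ and all integration variables reverses each $\bar G$. The term above is then multiplied by $(-1)^{\sum(r_i+1)+k-1}=(-1)^{r+1}$. So (\ref{parity}) holds at all scales, and every $r=0$ kernel vanishes at $x=0$. This is why there is no linear divergence.

\medskip\noindent{\bf Induction on the order.}
At order $g^\nu$, $\Delta_\lambda$ is a finite sum of products of kernels of lower order. Assume these obey (\ref{bound}) and converge. Then $\Delta_\lambda$ obeys (\ref{shell}) and converges.

For $r+|\alpha|\ge2$ the bare term vanishes, and
\[
\pa^\alpha U_{\lambda,r}=\sum_{\lambda\le\lambda'<\Lambda}\pa^\alpha\Delta_{\lambda',r}.
\]
By (\ref{shell}), this sum over dyadic scales is dominated by a geometric series times logarithms. It obeys (\ref{bound}) and converges as $\Lambda\to\infty$. Taylor's formula and (\ref{parity}) then show that $U_\mu-X$ converges at this order. No hypothesis on the order $g^\nu$ part of $X$ has been used so far.

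For $r+|\alpha|=1$, the value of $\pa^\alpha U_{\lambda,r}$ at $x=0$ differs from its value at scale $\mu$ by $|\log_2(\lambda/\mu)|$ shell terms. Each is bounded by a polynomial in logarithms. If $X$ converges at order $g^\nu$, these values therefore converge and obey (\ref{bound}). Taylor's formula on the convex set $\cD_\lambda$ extends this to all $x$ for $r+|\alpha|=1$. Together with (\ref{parity}) it then gives the case $r=|\alpha|=0$. The argument applies to scales both above and below $\mu$.

\medskip\noindent{\bf Green functions.}
Take the Hilbert-Schmidt norm in the $r$ non-spectator variables and the supremum over the spectators. A kernel then defines an operator of norm at most a constant times $\lambda^r\sup|U_{\lambda,r}|$. So each order of $U_\lambda$ converges in norm and obeys $\|U_\lambda\|\le\lambda\cP$. For any $\lambda\le\lambda'\le\Lambda$,
\[
G_\lambda=\Pi_\lambda(Q_0-z+U_{\lambda'})^{-1}\Pi_\lambda.
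\]
Choose $\lambda'$ so large that $z,q_0,q_M$ satisfy the conditions of $\cD_{\lambda'}$, and expand in $U_{\lambda'}$. This proves convergence whenever $z^2\notin[P^2/2M,\infty)$, since $H_0\ge P^2/2M$.

For (\ref{Gbound}), take the smallest such $\lambda'$, which is $O(|z|)$, and use $\|(Q_0-z)^{-1}\|\le\sqrt2/|z|$. If this $\lambda'$ exceeds $\Lambda$, expand in $U_\Lambda$ instead. Its kernels are polynomials with coefficients bounded by $\cP(\ln(\Lambda/\mu))$, so $\|U_\Lambda\|\le|z|\cP$ and the same bound follows.

\section{Shifting the Cutoff}

Let $n=4$ or $8$, and set $\mu=1$. Keep the bare parameters fixed, and replace the cutoff by $|q_l-b_l|\le\Lambda$, with fixed vectors $b_l$. Let $\delta$ denote the resulting change in any quantity. Let $\eta$ stand for any bound of the form $\cP(\ln\Lambda)/\Lambda$. We show, by induction on $M$ and then on the order, that on $\cD_\lambda$
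\begin{equation}
|\pa^\alpha\delta U_{\lambda,r}|\le\eta\,\lambda^{1-r-|\alpha|},\qquad1\le\lambda\le\Lambda/2.\label{delta}
\end{equation}
By Appendix B, this implies $\delta G_\lambda=O(\eta)$ at fixed $\lambda$ and $z$.

Begin both flows with a step down to the centered disc of radius $\Lambda/2$. The integrands are the same, and the regions differ by a fraction $O(1/\Lambda)$ of their volume. So (\ref{delta}) holds at $\lambda=\Lambda/2$.

The later steps are multilinear in kernels of lower order. By induction, $\delta\Delta_\lambda$ obeys (\ref{delta}). Summing down from $\Lambda/2$ proves (\ref{delta}) for $r+|\alpha|\ge1$, since the number of shells is only logarithmic.

There remain the $r=0$ kernels at $x=0$, for which (\ref{parity}) is no longer available. Summing up from $\lambda=1$, it suffices to show that they are $O(\eta)$ at $\lambda=1$.

For a single strip, the Ward identity (\ref{ward}) and the grading hold with either cutoff. At $x=0$ they say that the kernel is odd and anticommutes with $s^a$. It vanishes by (\ref{noodd}).

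For a kernel with a spectator we use (\ref{conv}). For $|z|\le\theta\Lambda/2$, Eq.~(\ref{delta}) for the narrower systems gives $\|\delta G_L\|,\|\delta G_R\|\le\eta/|z|$. This range of $\omega$ therefore contributes $O(\eta)$. For larger $|z|$, expansion in the bare vertices gives (\ref{Gbound}) for each cutoff separately. That range contributes at most a constant times
\[
\int_{\omega>{\rm const}\cdot\Lambda^2}d\omega\,\omega^{-3/2}\,\cP(\ln\omega)=O(\eta).
\]
Hence $\delta G^{(l)}_1(i\kappa)=O(\eta)$, and by (\ref{spec}) $\delta U^{(l)}_1(i\kappa)=O(\eta)$ in operator norm. All of $\delta U_1^{(l)}$ except its constant $r=0$ term has already been bounded by $\eta$. So that term is $O(\eta)$ too. Taylor's formula completes the proof of (\ref{delta}).

\begin{thebibliography}{99}
\bibitem{bt} K.~Bardakci and C.~B.~Thorn, Nucl.\ Phys.\ B626 (2002) 287, hep-th/0110301.
\bibitem{thooft} G.~'t Hooft, Nucl.\ Phys.\ B72 (1974) 461.
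\bibitem{thornym} C.~B.~Thorn, Nucl.\ Phys.\ B637 (2002) 272, hep-th/0203167.
\bibitem{gtt} S.~Gudmundsson, C.~B.~Thorn and T.~A.~Tran, Nucl.\ Phys.\ B649 (2003) 3, hep-th/0209102.
\bibitem{thornscalar} C.~B.~Thorn, ``Renormalization of quantum fields on the lightcone worldsheet I: scalar fields,'' hep-th/0405018.
\bibitem{cqt} D.~Chakrabarti, J.~Qiu and C.~B.~Thorn, Phys.\ Rev.\ D72 (2005) 065022, hep-th/0507280; Phys.\ Rev.\ D74 (2006) 045018, hep-th/0602026.
\bibitem{qiu} J.~Qiu, ``One loop gluon gluon scattering in light cone gauge,'' hep-th/0607097.
\bibitem{finite} S.~Mandelstam, Nucl.\ Phys.\ B213 (1983) 149; L.~Brink, O.~Lindgren and B.~E.~W.~Nilsson, Phys.\ Lett.\ B123 (1983) 323.
\bibitem{wilson} K.~G.~Wilson et al., ``Nonperturbative light-front QCD,'' hep-th/9401153.
\bibitem{sdlcq} Y.~Matsumura, N.~Sakai and T.~Sakai, Phys.\ Rev.\ D52 (1995) 2446; F.~Antonuccio, O.~Lunin and S.~Pinsky, ``On exact supersymmetry in DLCQ,'' hep-th/9809165.
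\bibitem{harada} M.~Harada and S.~Pinsky, ``N=1 super Yang-Mills on a (3+1) dimensional transverse lattice with one exact supersymmetry,'' hep-lat/0411024.
\bibitem{brinkkim} L.~Brink and S.-S.~Kim, ``Maximally supersymmetric Yang-Mills in five dimensions in light-cone superspace,'' arXiv:1011.5817.
\bibitem{brt} K.~Bering, J.~S.~Rozowsky and C.~B.~Thorn, ``QCD fishnets revisited,'' hep-th/9909141.
\bibitem{polchinski} J.~Polchinski, Nucl.\ Phys.\ B231 (1984) 269.
\bibitem{bfs} V.~Bach, J.~Fr\"ohlich and I.~M.~Sigal, Adv.\ Math.\ 137 (1998) 205.
\bibitem{perry} R.~J.~Perry, ``A renormalization group approach to Hamiltonian light-front field theory,'' hep-th/9402015.
\bibitem{classical} L.~Brink, J.~H.~Schwarz and J.~Scherk, Nucl.\ Phys.\ B121 (1977) 77; L.~Brink, O.~Lindgren and B.~E.~W.~Nilsson, Nucl.\ Phys.\ B212 (1983) 401; L.~Brink, M.~B.~Green and J.~H.~Schwarz, Nucl.\ Phys.\ B223 (1983) 125.
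\bibitem{harvey} F.~R.~Harvey, {\it Spinors and Calibrations}, Academic Press (1990).
\bibitem{witten} E.~Witten, Nucl.\ Phys.\ B202 (1982) 253.
\bibitem{maldacena} J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ 2 (1998) 231, hep-th/9711200.
\end{thebibliography}

\end{document}
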